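\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\iv}{^{-1}}
\newcommand{\vv}{{\cal V}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}
\title{Subnormal embeddings into finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Higman \cite{Hi} proved that a finitely generated group is a subgroup of a
finitely presented group exactly when it is recursively presented. Much is
known about how such a group $G$ can be placed in the finitely presented group
$H$. One can keep the word problem solvable \cite{Cl}, make $G$ undistorted
\cite{Ol}, bound the Dehn function of $H$ in terms of the complexity of the
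word problem of $G$ \cite{BORS}, or make $G$ malnormal \cite{Wa}. According to
the recent preprint \cite{OA}, the group $H$ can also be taken of type
$F_\infty$.

Another line of embedding theorems begins with the wreath product construction
of B.~H.~Neumann and H.~Neumann \cite{NN}. Dark \cite{Dark} showed that every
countable group is a {\em subnormal} subgroup of a 2-generated group; see also
Hall \cite{Hall}. Mikaelian \cite{Mik} placed this subnormal subgroup inside a
prescribed verbal subgroup, and Darbinyan \cite{Darb} found subnormal
embeddings that keep the word problem solvable. These theorems do not give
finitely presented overgroups. Applying Higman's theorem afterwards does not
help, because subnormality is lost at that step.

Our purpose is to prove that the Higman embedding itself can be made
subnormal. This was known for finitely presented groups $G$, by Cornulier's
theorem on permutational wreath products \cite{Co}, and for abelian groups $G$,
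which embed into centres of finitely presented groups by a theorem of Ould
Houcine \cite{OH}. As far as we know, the general case was open. A
permutational wreath product with base $G$ cannot settle it, since such a
product is finitely presented only if $G$ is \cite{Co}.

We fix the terminology. A group is {\em recursively presented} if it is given
by a finite or infinite sequence of generators and a recursively enumerable set
of relators. Its word problem is always understood with respect to these
generators. The restricted direct product of copies of $G$ indexed by a set $X$
is denoted by $G^{(X)}$, and by $G^{(\omega)}$ if $X$ is countably infinite.
For a word $v$, the verbal subgroup $v(H)$ is generated by the values of $v$ in
$H$.

\begin{theorem}\label{th1}
For every recursively presented group $G$ there is a 2-generated finitely
presented group $H$ with a normal subgroup $M\cong G^{(\omega)}$. Thus
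$$G\lhd M\lhd H.$$
The subgroup $M$ is contained in $v(H)$ for every non-trivial reduced word $v$.
If $G$ has solvable word problem, then so does $H$.
\end{theorem}

The restricted direct product of the groups given by all recursive
presentations is itself recursively presented. Applying the theorem to it, we
get the second part of the following statement.

\begin{cor}\label{cor}
A finitely generated group is isomorphic to a subnormal subgroup of a finitely
presented group if and only if it is recursively presented. There is one
2-generated finitely presented group that contains every recursively presented
group as a subnormal subgroup of defect at most $2$.
\end{cor}

{\bf Remark.} The defect cannot be lowered to 1. Let $G$ be the group of
permutations of $\Z$ generated by the shift $s$ and the finitary permutations.
It is 2-generated, has trivial centre and solvable word problem, and is not
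finitely presented \cite{Br}. Its derived subgroup is the finitary alternating
group. Hence every automorphism of $G$ is the conjugation by a permutation
$\pi$ of $\Z$ (see \cite[Section 8.2]{DM}), and $\pi s\pi\iv$ agrees with $s$
or with $s\iv$ outside a finite set. In the first case $\pi$ is a translation
near each end of $\Z$. The two translations coincide because $\pi$ is
bijective, so $\pi\in G$. Therefore $|{\rm Out}(G)|\le 2$. If $G$ were normal
in a finitely presented group $H$, then $G\times C_H(G)$ would have index at
most 2 in $H$, and its retract $G$ would be finitely presented.

\medskip

Theorem \ref{th1} produces finitely presented groups with unusual normal
structure. For example, let $G$ be the restricted direct product of the
unitriangular groups $UT_p(\Z/p\Z)$ over all primes $p$. The Sylow subgroups of
$M$ are nilpotent normal subgroups of $H$, so their derived subgroups lie in
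the Frattini subgroup of $H$. Consequently this Frattini subgroup is not
solvable.

The method also applies to relatively free groups of infinite rank, and these
turn out to be normal subgroups.

\begin{theorem}\label{th2}
Let $\vv$ be a variety of groups defined by a finite or recursively enumerable
set of identities, and let $F_\omega(\vv)$ be its free group of countably
infinite rank. Then there is a hyperbolic group $\Gamma$ acting on
$F_\omega(\vv)$ such that $F_\omega(\vv)\rtimes\Gamma$ is finitely presented.
If the set of all identities of $\vv$ is recursive, then this semidirect
product has solvable word problem.
\end{theorem}

In particular, the free Burnside group of countable rank and any exponent is a
normal subgroup of a finitely presented group, and so is the free solvable
group of countable rank and any derived length. A finitely presented group with
a free abelian normal subgroup of infinite rank was given by Baumslag
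\cite{Ba}. For large odd $n$, Ol'shanskii and Sapir \cite{OS} and Ivanov
\cite{Iv} constructed finitely presented groups with a normal subgroup of
exponent $n$ that contains a free Burnside group of rank 2. In their examples
the quotient is cyclic, whereas ours is large.

Both proofs follow the same plan. We start with a free product of infinitely
many copies of a finitely presented group. We adjoin automorphisms to it one at
a time, so that the semidirect product remains finitely presented (Sections 2
and 3). In Section 4 we arrive at a single automorphism that acts on every free
factor through one relator of a given group, and uses all the relators. Setting
this automorphism equal to 1 is one more defining relation, and it imposes all
these relators at once. As in Higman's rope trick \cite{Hi}, the relators are
thus consequences of a commutation relation. The difference is that our
automorphisms preserve the subgroup in which the relators live. Higman's
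theorem is used once, in Lemma \ref{code}. Theorem \ref{th1} is proved in
Sections 5 and 6, and Theorem \ref{th2} in Section 7.

\section{Presentable groups of automorphisms}

All actions are on the left. We call a subgroup $A\le \Aut(N)$ {\em
presentable} if there is an epimorphism $\Gamma\to A$ such that the
corresponding semidirect product $N\rtimes\Gamma$ is finitely presented. Then
the retract $\Gamma$ is finitely presented too, but $A$ need not be. We shall
never need to know the kernel of $\Gamma\to A$.

The first lemma allows us to enlarge $A$, and the second one allows us to pass
to a quotient of $N$.

\begin{lm}\label{adjoin}
Let $A\le\Aut(N)$ be presentable and let $\alpha\in\Aut(N)$. Suppose that $A$
has a finitely generated subgroup $U$ such that $N$ is generated by finitely
many $U$-orbits and $\alpha U\alpha\iv\le A$. Then $\langle A,\alpha\rangle$ is
presentable.
\end{lm}

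$\Box$ Take $\Gamma\to A$ as in the definition. Let $u_1,\dots,u_m$ generate
$U$, and let $X\subset N$ be a finite set whose $U$-orbits generate $N$. Choose
preimages $\delta_i,\delta_i'\in\Gamma$ of $u_i$ and $\alpha u_i\alpha\iv$. Let
$\Gamma_1$ be the quotient of $\Gamma*\langle s\rangle$ by the relations
\begin{equation}\label{r1}
s\delta_is\iv=\delta'_i,\qquad 1\le i\le m.
\end{equation}
Sending $s$ to $\alpha$, we get an epimorphism
$\Gamma_1\to\langle A,\alpha\rangle$. The group $N\rtimes\Gamma_1$ is obtained
from $N\rtimes\Gamma$ by adding the generator $s$, the relations (\ref{r1}),
and the relations
\begin{equation}\label{r2}
sxs\iv=\alpha(x),\qquad x\in N.
\end{equation}

Keep only the relations (\ref{r2}) with $x\in X$. Let $u=w(u_1,\dots,u_m)$ be
an element of $U$, and put $\delta=w(\delta_1,\dots,\delta_m)$,
$\delta'=w(\delta'_1,\dots,\delta'_m)$. Then $s\delta s\iv=\delta'$ by
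(\ref{r1}), and $\delta'$ acts on $N$ as $\alpha u\alpha\iv$. So for $x\in X$
the remaining relations give
$$s\,u(x)\,s\iv=s\delta x\delta\iv s\iv=\delta'\alpha(x)(\delta')\iv=
\alpha(u(x)).$$
The elements $u(x)$ generate $N$, so all the relations (\ref{r2}) follow. Hence
$N\rtimes\Gamma_1$ is finitely presented. $\Box$

\begin{lm}\label{quot}
Let $A\le\Aut(N)$ be presentable, let $T\subset N$ be finite, and let
$\alpha\in A$. Let $K$ be the smallest $A$-invariant normal subgroup of $N$
containing $T$ and all elements $\alpha(x)x\iv$, $x\in N$. Then the group of
automorphisms of $N/K$ induced by $A$ is presentable.
\end{lm}

$\Box$ Take $\Gamma\to A$ as in the definition. Let $\gamma\in\Gamma$ be a
preimage of $\alpha$, and let $\Delta$ be its normal closure in $\Gamma$. Since
$\gamma$ acts trivially on $N/K$, so does $\Delta$. Thus there is an
epimorphism
$$N\rtimes\Gamma\to (N/K)\rtimes(\Gamma/\Delta)$$
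with kernel $K\Delta$. The normal closure of $T\cup\{\gamma\}$ in
$N\rtimes\Gamma$ lies in this kernel and contains $\Delta$. Its intersection
with $N$ is an $A$-invariant normal subgroup containing $T$ and the elements
$\gamma x\gamma\iv x\iv=\alpha(x)x\iv$, so it contains $K$ as well. Hence the
kernel is the normal closure of a finite set. $\Box$

\medskip

The group $\Gamma$ produced by these lemmas may have unsolvable word problem.
To repair this we use the theorem of Rips \cite{Ri}: every finitely presented
group is the quotient of a finitely presented $C'(1/6)$ group, hence of a
hyperbolic group, by a finitely generated normal subgroup.

\begin{lm}\label{rips}
If $A\le\Aut(N)$ is presentable, then the group $\Gamma$ in the definition can
be chosen hyperbolic. Suppose in addition that $N$ has solvable word problem,
and that $A$ is generated by automorphisms which, together with their inverses,
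are computable on words. Then for this choice $N\rtimes\Gamma$ has solvable
word problem.
\end{lm}

$\Box$ Let $\Gamma_0\to A$ be an epimorphism with $N\rtimes\Gamma_0$ finitely
presented. Write $\Gamma_0=\Gamma/L$, where $\Gamma$ is hyperbolic and $L$ is
finitely generated. Choose a finite set $X\subset N$ that generates
$N\rtimes\Gamma_0$ together with $\Gamma_0$, and let $F(X)$ be the free group
on $X$. We have $F(X)*\Gamma_0=\Phi\rtimes\Gamma_0$, where $\Phi$ is freely
generated by the elements $\gamma x\gamma\iv$ with $\gamma\in\Gamma_0$,
$x\in X$.

The natural epimorphism $\Phi\rtimes\Gamma_0\to N\rtimes\Gamma_0$ respects the
projections onto $\Gamma_0$. So it maps $\Phi$ onto $N$, and its kernel $K$
lies in $\Phi$. Since $N\rtimes\Gamma_0$ is finitely presented, $K$ is the
smallest $\Gamma_0$-invariant normal subgroup of $\Phi$ containing some finite
set $T$. Now $\Phi\rtimes\Gamma$ is the quotient of $F(X)*\Gamma$ by the
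finitely many relations saying that $X$ commutes with the generators of $L$.
Its quotient by the normal closure of $T$ is $N\rtimes\Gamma$, which is
therefore finitely presented.

Under the additional assumptions, a word in the generators of $N\rtimes\Gamma$
can be effectively rewritten as $x\gamma$ with $x\in N$, $\gamma\in\Gamma$.
Both factors can be tested for triviality, since hyperbolic groups have
solvable word problem. $\Box$

\section{Permutations of free factors}

For $n\ge 2$, let $Q_n$ be the group of permutations of $\Z^n$ generated by
$GL_n(\Z)$ and the map
$$\eta(v_1,v_2,v_3,\dots,v_n)=(v_1,\ v_2+\lfloor v_1/2\rfloor,\ v_3,\dots,v_n).$$
This group is finitely generated.

\begin{lm}\label{orbits}
The orbits of $Q_n$ are $\{0\}$ and $\Z^n\setminus\{0\}$.
\end{lm}

$\Box$ All generators fix $0$. If the coordinates of a non-zero vector have
greatest common divisor $k$, then $GL_n(\Z)$ takes it to $(k,0,\dots,0)$. If
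$k>1$, then $\eta$ takes the latter vector to
$(k,\lfloor k/2\rfloor,0,\dots,0)$, whose greatest common divisor is smaller.
By induction we reach $(1,0,\dots,0)$. $\Box$

\medskip

Let $P$ be a finitely generated group acting linearly on $\Z^n$, $n\ge2$, and
let $e\in\Z^n$ be a vector with trivial stabilizer in $P$. Consider the {\em
direct} product $Y=P\times\Z^n$, with identity element $o=(1,0)$. The group
$Q_n$ acts on $Y$ through the second coordinate. Define a permutation $\psi$ of
$Y$ by
\begin{equation}\label{psi}
\psi(p,v)=(p,\ v+pe).
\end{equation}

Let $B\ne 1$ be a finitely generated group, and let $N$ be the free product of
copies $B_y$ of $B$, $y\in Y$. The copy of $b\in B$ in $B_y$ is denoted by
$b_y$. We identify a permutation $\pi$ of $Y$ with the automorphism
$b_y\mapsto b_{\pi(y)}$ of $N$. If a group $U$ of permutations has finitely
many orbits on $Y$, then $N$ is generated by finitely many $U$-orbits. Every
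group $U$ to which we apply Lemma \ref{adjoin} will be of this kind.

\begin{lm}\label{perm}
Let $A\le\Aut(N)$ be a presentable group containing the left translations of
$Y$. By adjoining to $A$ finitely many permutations of $Y$, one can obtain a
presentable group that contains the right translations of $Y$, the group $Q_n$,
the permutation $\psi$, and a finitely generated group of permutations $\Sigma$
whose orbits are $\{o\}$ and $Y\setminus\{o\}$.
\end{lm}

$\Box$ We use Lemma \ref{adjoin} repeatedly.

(1) The right translations by the generators of $Y$ commute with the transitive
group of left translations. So they can be adjoined.

(2) Let $U$ be the group of left translations by $P\times(2\Z)^n$. It has $2^n$
orbits. Let $\alpha$ be $\eta$ or an element of $GL_n(\Z)$. Then
$\alpha(v+u)=\alpha(v)+\alpha(u)$ for all $v\in\Z^n$ and $u\in(2\Z)^n$. Hence
$\alpha$ conjugates the left translation by $(p,u)$ to the left translation by
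$(p,\alpha(u))$. So the generators of $Q_n$ can be adjoined.

(3) For $q\in P$, the permutation $(p,v)\mapsto(qp,qv)$ is the product of a
left translation and an element of $GL_n(\Z)$. These permutations and the
translations by $\Z^n$ generate a finitely generated transitive group. By
(\ref{psi}), $\psi$ commutes with this group. So $\psi$ can be adjoined.

(4) For each of the finitely many generators $q$ of $P$ put
$$\mu_q(p,v)=(qp,v)\ \hbox{ if } v\ne0,\qquad \mu_q(p,0)=(p,0).$$
The permutation $\mu_q$ commutes with $Q_n$ and with the right translations by
$P$. Together they generate a group with two orbits, by Lemma \ref{orbits}. So
all the $\mu_q$ can be adjoined.

Let $\psi_0$ be $\psi$ followed by the translation by $-e$, and let $\Sigma$ be
generated by $Q_n$, the $\mu_q$, and $\psi_0$. It fixes $o$. The subgroup
generated by $Q_n$ and the $\mu_q$ is transitive on
$P\times(\Z^n\setminus\{0\})$. If $p\ne1$, then $\psi_0(p,0)=(p,pe-e)$ belongs
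to this set, because $e$ has trivial stabilizer. Hence $\Sigma$ is transitive
on $Y\setminus\{o\}$. $\Box$

\medskip

Note that $\Sigma$ and the left translations generate a group that is
2-transitive on $Y$.

\section{Relators as values of one function}

Throughout this section $F$ is a free group of finite rank, and $R$ is a
recursively enumerable normal subgroup of $F$. We first describe $R$ by linear
conditions, using Mihailova's fibre product \cite{Mih}.

\begin{lm}\label{code}
There are a direct product $P$ of two free groups of finite rank, a
homomorphism $\varepsilon\colon P\to F$, a linear action of $P$ on $\Z^{16}$,
and a vector $e\in\Z^{16}$ with trivial stabilizer, such that
$$R=\{\varepsilon(p)\ |\ p\in P,\hbox{ the first four coordinates of } pe
\hbox{ are } 0\}.$$
\end{lm}

$\Box$ By Higman's theorem, $F/R$ embeds into a finitely presented group. Add
the images of the basis of $F$ to the generators of that group. We obtain a
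free group $F_1$ of finite rank containing $F$, and elements
$r_1,\dots,r_k\in F_1$ whose normal closure $R_1$ satisfies $R_1\cap F=R$.

Consider the subgroup of $F_1\times F_1$ generated by the pairs $(1,r_j)$ and
the pairs $(x,x)$, where $x$ runs over a basis of $F_1$. It contains the
diagonal and $1\times R_1$, so it consists of all pairs $(u_1,u_2)$ with
$u_1\iv u_2\in R_1$. Write it as the image of a free group $L$ of finite rank
under a homomorphism $l\mapsto(\phi_1(l),\phi_2(l))$. Then
\begin{equation}\label{fibre}
R_1=\{\phi_1(l)\iv\phi_2(l)\ |\ l\in L\}.
\end{equation}

Identify $F_1$ and $L$ with subgroups of $SL_2(\Z)$. Put $P=F\times L$ and
$\varepsilon(w,l)=w$. Let $P$ act on quadruples of integer $2\times2$ matrices
by
$$(w,l)(X_1,X_2,X_3,X_4)=(\phi_1(l)X_1,\ \phi_2(l)X_2w\iv,\ wX_3,\ lX_4),$$
and let $e$ be the quadruple of identity matrices. The last two components show
that $e$ has trivial stabilizer. As coordinates take the entries of $X_1-X_2$,
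$X_2$, $X_3$, $X_4$, in this order. The first four coordinates of $(w,l)e$
vanish exactly when $w=\phi_1(l)\iv\phi_2(l)$. By (\ref{fibre}), for a given
$w\in F$ such an $l$ exists exactly when $w\in R_1\cap F=R$. $\Box$

\medskip

Add a seventeenth coordinate, on which $P$ acts trivially, and let $d$ be the
corresponding basis vector. We regard $e$ as a vector of $\Z^{17}$ and put
$Y=P\times\Z^{17}$.

Let $B\ne1$ be a finitely presented group on which $F$ acts by automorphisms,
and let $N$ be the free product of the groups $B_y$, $y\in Y$. Every function
$f\colon Y\to F$ defines an automorphism $[f]$ of $N$ by
$$[f](b_y)=(f(y)\cdot b)_y.$$
Functions are multiplied and inverted pointwise. For functions $f_1,f_2,f$ and
a permutation $\pi$ of $Y$ we have
\begin{equation}\label{rules}
[f_1][f_2]=[f_1f_2],\qquad \pi[f]\pi\iv=[f\circ\pi\iv].
\end{equation}

\begin{prop}\label{main}
There is a presentable group $A\le\Aut(N)$ with the following properties.

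(1) $A$ is generated by finitely many computable permutations of $Y$ and
finitely many automorphisms $[f]$ with computable $f$.

(2) $A$ contains a 2-transitive group of permutations of $Y$ which includes the
left translations.

(3) $A$ contains an automorphism $[h]$ such that $h(Y)=R$.
\end{prop}

$\Box$ The group of left translations is presentable, because
$N\rtimes Y=B*Y$. Enlarge it by Lemma \ref{perm}. This gives (2), and puts
$Q_{17}$ and $\psi$ into our group. We make three further enlargements by Lemma
\ref{adjoin}.

First, define a permutation $\sigma$ by
$$\sigma(p,v)=\begin{cases}(p,v+d)&\hbox{if } v_1=v_2=v_3=v_4=0,\\
(p,v)&\hbox{otherwise.}\end{cases}$$
It commutes with the left translations by $P\times(\{0\}^4\times\Z^{13})$, and
with the subgroup $Q_4\le Q_{17}$ acting on the first four coordinates. These
generate a group with two orbits on $Y$. So $\sigma$ can be adjoined.

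Next, let $U$ be generated by $Q_{17}$ and the left translations $\tau_q$ by
the elements $q\in P$. It also has two orbits. For $w\in F$ put
$$c_w(p,0)=w,\qquad c_w(p,v)=1\ \hbox{ if } v\ne0.$$
The function $c_w$ is constant on the orbits of $U$, so $[c_w]$ commutes with
$U$. Adjoin $[c_w]$ for all $w$ in a basis of $F$. By (\ref{rules}), the
resulting group contains $[c_w]$ for every $w\in F$.

Finally, put
$$f(p,0)=\varepsilon(p),\qquad f(p,v)=1\ \hbox{ if } v\ne0.$$
The automorphism $[f]$ commutes with $Q_{17}$. Since
$\varepsilon(p)\varepsilon(q\iv p)\iv=\varepsilon(q)$, formulas (\ref{rules})
give
$$[f]\tau_q[f]\iv=[c_{\varepsilon(q)}]\tau_q,\qquad q\in P.$$
Thus $[f]U[f]\iv$ lies in the group constructed so far, and $[f]$ can be
adjoined. Let $A$ be the resulting group. All its generators were given by
explicit formulas, so (1) holds.

It remains to find $h$. The group $A$ contains $\psi[f]\psi\iv=[f_1]$, where
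$f_1(p,pe)=\varepsilon(p)$ and $f_1$ equals 1 at all other points. So it
contains
$$[f_1]\,\sigma\,[f_1]\iv\sigma\iv=[h],\qquad\hbox{where }\
h(y)=f_1(y)\,f_1(\sigma\iv y)\iv .$$
If $\sigma$ fixes $y$, then $h(y)=1$. Otherwise $y=(p,v)$ with
$v_1=\dots=v_4=0$. In this case $h(y)=\varepsilon(p)$ if $v=pe$,
$h(y)=\varepsilon(p)\iv$ if $v=pe+d$, and $h(y)=1$ for all other $v$. For a
given $p$, the first two possibilities occur exactly when the first four
coordinates of $pe$ vanish. By Lemma \ref{code}, $h(Y)=R$. $\Box$

\section{Wreath products}

We now choose $B$ so that an element of $F$ acts trivially on a quotient of $B$
only if its copies vanish in that quotient. The action of $F$ on itself by
conjugation would merely make the relators central. Instead we conjugate by
functions that are constant on a ray, a device that goes back to
\cite{NN, Hall}.

Let $\Omega$ be the disjoint union of three rays $\Omega_1,\Omega_2,\Omega_3$,
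each a copy of ${\mathbb N}$. Let $\Lambda$ be Houghton's group of all
permutations of $\Omega$ that act on every ray, outside a finite set, as a
translation of that ray. This group is finitely presented \cite{Br} and has
solvable word problem. It contains all finitary permutations, so it is
2-transitive. The stabilizer of the initial point $\xi_0$ of $\Omega_1$ is
isomorphic to $\Lambda$. Fix an element $\lambda\in\Lambda$ with
$\lambda(\Omega_1)=\Omega_1\setminus\{\xi_0\}$.

For a group $C$ put $W(C)=C^{(\Omega)}\rtimes\Lambda$, and write $c_\xi$ for
the copy of $c\in C$ at the point $\xi\in\Omega$. By \cite[Theorem 1.1]{Co}, a
restricted permutational wreath product of two finitely presented groups is
finitely presented if the point stabilizers are finitely generated and there
are finitely many orbits on pairs. Hence $W(C)$ is finitely presented whenever
$C$ is.

For $c\in C$, consider in the unrestricted wreath product the function equal to
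$c$ on $\Omega_1$ and to 1 elsewhere. It normalizes $W(C)$, because every
element of $\Lambda$ changes $\Omega_1$ by a finite set. Let
$\kappa_c\in\Aut(W(C))$ be the conjugation by this function. The map
$c\mapsto\kappa_c$ is an action of $C$ on $W(C)$, and it is compatible with
passing to quotients of $C$. On every coordinate subgroup of $C^{(\Omega)}$,
the automorphism $\kappa_c$ is inner. Also
\begin{equation}\label{ray}
\kappa_c(\lambda)\lambda\iv=c_{\xi_0}.
\end{equation}

\begin{lm}\label{fg}
Let $E$ be a finitely generated recursively presented group. There are a
countable set $Y$ and a finitely presented group
$H_1=W(E)^{(Y)}\rtimes\Gamma$ such that $J^{(\Omega\times Y)}$ is normal in
$H_1$ for every normal subgroup $J$ of $E$. If $E$ has solvable word problem,
then so does $H_1$.
\end{lm}

$\Box$ Write $E=F/R$ with $F$ free of finite rank. Apply Proposition \ref{main}
to the group $B=W(F)$ with the action $\kappa$. Let $K_0$ be the kernel of the
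natural epimorphism $N\to W(E)^{(Y)}$. Permutations of $Y$ and automorphisms of
the form $[f]$ induce automorphisms of $W(E)^{(Y)}$, so $K_0$ is $A$-invariant.
Since $h(Y)\subset R$, the automorphism $[h]$ induces the identity.

Choose $y_1\ne o$ in $Y$. Let $T$ consist of the commutators of $b_o$ with
$b'_{y_1}$, where $b$ and $b'$ run over a finite generating set of $B$. Let $K$
be the subgroup defined in Lemma \ref{quot} by $T$ and $\alpha=[h]$. The
previous paragraph shows that $K\le K_0$.

Conversely, by 2-transitivity any two distinct factors $B_y$ commute modulo
$K$. Let $r\in R$, and choose $y$ with $h(y)=r$. By (\ref{ray}), $K$ contains
$$[h](\lambda_y)\lambda_y\iv=(r_{\xi_0})_y .$$
Conjugating by the copy of $\Lambda$ in $B_y$ and applying translations of $Y$,
we see that $K$ contains $(r_\xi)_y$ for all $\xi\in\Omega$ and $y\in Y$. Hence
$K=K_0$.

By Lemmas \ref{quot} and \ref{rips}, there is a finitely presented group
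$H_1=W(E)^{(Y)}\rtimes\Gamma$ in which $\Gamma$ is hyperbolic and acts by the
automorphisms induced by $A$. If $J\lhd E$, then $J^{(\Omega\times Y)}$ is
normal in $W(E)^{(Y)}$. It is invariant under permutations of $Y$. It is also
invariant under every $[f]$, because $[f]$ acts on each copy of $E$ by an inner
automorphism. So it is normal in $H_1$. If $E$ has solvable word problem, then
so does $W(E)^{(Y)}$, and the last claim follows from Proposition
\ref{main}\,(1) and Lemma \ref{rips}. $\Box$

\medskip

The next lemma is a variant of the known embeddings into finitely generated
groups \cite{Dark, Hall, Darb}.

\begin{lm}\label{count}
For every recursively presented group $G$ there is a finitely generated
recursively presented group $E$ with a normal subgroup $J\cong G^{(\omega)}$
contained in the derived subgroup $E'$. If $G$ has solvable word problem, then
so does $E$.
\end{lm}

$\Box$ Enumerate the generators of $G$ effectively as $g_i$, $i\in\Z$, allowing
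repetitions. Put
$$E=W(G)^{(\Z)}\rtimes F(s,t),\qquad J=G^{(\Omega\times\Z)}.$$
Here $F(s,t)$ is free, $t$ shifts the factors $W(G)$, and $s$ acts on the
$i$-th factor as $\kappa_{g_i}$. The subgroup $J$ is normal in $E$.

Let $E_0$ be generated by $s$, $t$ and the copy of $\Lambda$ in the factor with
number 0. It contains $\Lambda^{(\Z)}$. Let $\lambda_i$ be the copy of
$\lambda$ in the $i$-th factor. By (\ref{ray}), the commutator
$s\lambda_is\iv\lambda_i\iv$ is the copy of $g_i$ at the point $(\xi_0,i)$. Its
conjugates by powers of $t$ and elements of $\Lambda^{(\Z)}$ give the copies of
$g_i$ at all points of $\Omega\times\Z$. Therefore $E=E_0$ is finitely
generated and $J\le E'$.

A word in the generators of $E$ can be effectively rewritten as a product of
three terms: an element of $J$ given by finitely many words in the $g_i$ placed
at distinct points, an element of $\Lambda^{(\Z)}$, and an element of $F(s,t)$.
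It equals 1 exactly when the last two terms are trivial, which is decidable,
and all these words equal 1 in $G$. So the word problem of $E$ is recursively
enumerable, and it is solvable if that of $G$ is. $\Box$

\section{Passing to two generators}

The usual way to reduce the number of generators is to place them at a sparse
set of coordinates in a wreath product \cite{NN, Hall}. To retain a finite
presentation, we combine it with the following theorem of Bridson, Howie,
Miller and Short \cite[Theorem A]{BHMS}. A subgroup of a direct product of
finitely many finitely presented groups is finitely presented if its projection
to every pair of factors has finite index.

\begin{lm}\label{two}
For every finitely presented group $H_1$ there are a number $m$ and a
2-generated finitely presented subgroup $H$ of $H_1^m\rtimes\Z/m\Z$, where
$\Z/m\Z$ shifts the coordinates, such that $H$ contains $(H_1')^m$.
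\end{lm}

$\Box$ Let $a_1,\dots,a_k$ generate $H_1$. Put $m=2^{2k+1}$ and
$S=\{2,2^2,\dots,2^{2k}\}\subset\Z/m\Z$. The integers $2^i-2^j$, where
$1\le i,j\le 2k$ and $i\ne j$, are distinct and have absolute value less than
$m/2$. So they are distinct modulo $m$. Equivalently, the translates of $S$ by
two different residues have at most one common point.

Let $u\in H_1^m$ have the entry $a_j$ at the positions $2^j$ and $2^{k+j}$,
$1\le j\le k$, and the entry 1 outside $S$. Let $D$ be generated by the $m$
cyclic shifts of $u$. The group $H=D\rtimes\Z/m\Z$ is 2-generated.

Take positions $i\ne i'$ and an index $j$. Consider the two translates of $S$
that move $2^j$ and $2^{k+j}$ to $i$. At least one of them misses $i'$. So the
projection of $D$ to the positions $i,i'$ contains $(a_j,1)$, and by symmetry
it contains $(1,a_j)$. Thus $D$ projects onto every pair of factors. Hence $D$
and $H$ are finitely presented.

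If $j\ne l$, the translates of $S$ that move $2^j$ and $2^l$ to $i$ meet only
at $i$. The commutator of the corresponding shifts of $u$ has the entry
$[a_j,a_l]$ at $i$ and 1 elsewhere. The intersection of $D$ with the $i$-th
factor is normal in that factor, because $D$ projects onto it. So this
intersection contains $H_1'$. $\Box$

\medskip

{\large Proof of Theorem \ref{th1}.} $\Box$ Given $G$, take $E$ and $J$ from
Lemma \ref{count}, then $H_1$ from Lemma \ref{fg}, and then $m$ and $H$ from
Lemma \ref{two}. The subgroup $M_1=J^{(\Omega\times Y)}$ is normal in $H_1$,
and it lies in $H_1'$ because $J\le E'$. Therefore $M=M_1^m$ is a normal
subgroup of $H$, and $M\cong G^{(\omega)}$. Solvability of the word problem
passes from $G$ to $E$, to $H_1$, to $H_1^m\rtimes\Z/m\Z$, and to its finitely
generated subgroup $H$.

Let $v$ be a non-trivial reduced word. Let $W$ be one of the factors $W(E)$ in
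one of the $m$ copies of $H_1$. Then $W'\le H$, and the subgroup
$v(W')\le v(H)$ is normal in $W$. The finitary alternating group
$\Alt(\Omega)\le W'$ is simple. It contains all finite groups, so it does not
satisfy the identity $v=1$. Hence $\Alt(\Omega)\le v(W')$.

Taking commutators of $a_\xi$ with elements of $\Alt(\Omega)$, we see that
$v(W')$ contains $a_\xi a_{\xi'}\iv$ for all $a\in E$ and $\xi\ne\xi'$. For
distinct $\xi,\xi',\xi''$ and $a,b\in E$ it then contains
$$[a_\xi a_{\xi'}\iv,\ b_\xi b_{\xi''}\iv]=[a,b]_\xi .$$
So $v(W')$ contains $(E')^{(\Omega)}$, and therefore the subgroup
$J^{(\Omega)}$ of $W$. These subgroups, taken over all $W$, generate $M$. Thus
$M\le v(H)$. $\Box$

\section{Relatively free groups}

For Theorem \ref{th2} we apply Proposition \ref{main} to a different action.
For a group $\Phi$, let $V(\Phi)$ be the verbal subgroup corresponding to the
variety $\vv$. The set of all identities of $\vv$ is recursively enumerable,
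since the set of defining identities is.

Let $F$ be free with basis $a,b$. The elements $a_i=b^iab^{-i}$, $i\in\Z$,
freely generate the normal closure $F_0$ of $a$. Put $R=V(F_0)$. This is a
recursively enumerable normal subgroup of $F$. For distinct $i_1,\dots,i_m$,
the element $r(a_{i_1},\dots,a_{i_m})$ belongs to $R$ exactly when $r=1$ is an
identity of $\vv$.

Let $B$ be free with basis $x,z,t$. Let $F$ act on $B$ by
$$a\colon z\mapsto zx,\qquad b\colon x\mapsto txt\iv,$$
where each of $a,b$ fixes the other two basis elements. Then $a_i$ fixes $x$
and $t$, and sends $z$ to $z\,t^ixt^{-i}$. Hence the element
$r(a_{i_1},\dots,a_{i_m})$ fixes $x$ and $t$, and acts on $z$ by
\begin{equation}\label{transv}
z\mapsto z\ r(t^{i_1}xt^{-i_1},\dots,t^{i_m}xt^{-i_m}).
\end{equation}

Let $Y$, $N$, $A$ and $h$ be given by Section 4 for these $F$, $R$ and $B$. Put
$Y_1=Y\times\Z=P\times\Z^{18}$, with $P$ acting trivially on the new
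coordinate. Let $\Phi$ be the free group with basis
$\{x_{(y,i)},z_{(y,i)}\ |\ (y,i)\in Y_1\}$. Define $\alpha\in\Aut(\Phi)$ as
follows. It fixes all $x_{(y,i)}$, and if $h(y)=r(a_{i_1},\dots,a_{i_m})$, then
\begin{equation}\label{alpha}
\alpha(z_{(y,i)})=z_{(y,i)}\ r(x_{(y,i+i_1)},\dots,x_{(y,i+i_m)}).
\end{equation}

\begin{lm}\label{free}
There is a presentable subgroup of $\Aut(\Phi)$, generated by computable
automorphisms, that contains $\alpha$ and all finitary permutations of the
basis of $\Phi$.
\end{lm}

$\Box$ The generators of $A$ permute the elements $t_y$ of $N$, and the
resulting action is 2-transitive. Apply Lemma \ref{quot} to the identity
automorphism and the set $T=\{t_ot_{y_1}\iv\}$, where $y_1\in Y$, $y_1\ne o$.
The quotient $N/K$ is obtained by identifying all $t_y$ with one letter $t$.
Thus it is free with basis $t$, $x_y$, $z_y$, $y\in Y$. Setting
$$x_{(y,i)}=t^ix_yt^{-i},\qquad z_{(y,i)}=t^iz_yt^{-i},$$
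we get $N/K=\Phi\rtimes\langle t\rangle$. The automorphisms induced by $A$ fix
$t$ and preserve $\Phi$. So the finitely presented group provided by Lemma
\ref{quot} has the form
$$(N/K)\rtimes\Gamma=\Phi\rtimes(\langle t\rangle\times\Gamma).$$
Hence the image of $\langle t\rangle\times\Gamma$ in $\Aut(\Phi)$ is
presentable. It contains the left translations of $Y_1$. It also contains
$\alpha$, which by (\ref{transv}) is induced by $[h]$.

The group $\Phi$ is a free product of free groups of rank 2 indexed by $Y_1$.
So Lemma \ref{perm} lets us adjoin the right translations of $Y_1$ and a
finitely generated group $\Sigma$ with two orbits, one of which consists of the
identity element $o_1$ of $Y_1$.

Let $\theta$ interchange $x_{o_1}$ and $z_{o_1}$ and fix the other basis
elements. It commutes with $\Sigma$, so Lemma \ref{adjoin} lets us adjoin it.
For $q\in Y_1$, let $\nu_q$ send $x_y$ to $x_{qy}$ and fix $z_y$, for all
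$y\in Y_1$. It commutes with the right translations. So we can adjoin $\nu_q$
for the generators $q$ of $Y_1$, and then the group contains all $\nu_q$.
Conjugating $\theta$ by left translations and by the $\nu_q$, we obtain the
transposition of $x_y$ and $z_{y'}$ for arbitrary $y,y'\in Y_1$. These
transpositions generate all finitary permutations of the basis. All the
automorphisms used, and their inverses, are computable. $\Box$

\medskip

{\large Proof of Theorem \ref{th2}.} $\Box$ Apply Lemma \ref{quot} to the
presentable group from Lemma \ref{free}, the automorphism $\alpha$, and the
empty set $T$. We claim that the resulting subgroup $K$ of $\Phi$ is $V(\Phi)$.

The subgroup $V(\Phi)$ is characteristic. By (\ref{alpha}), $\alpha$ acts
trivially on $\Phi/V(\Phi)$, since $h(Y)\subset R$. Hence $K\le V(\Phi)$.

Conversely, an element of $V(\Phi)$ has the form $r(w_1,\dots,w_m)$, where
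$w_1,\dots,w_m$ are distinct basis elements and $r=1$ is an identity of $\vv$.
Since $h(Y)=R$, there is $y\in Y$ with $h(y)=r(a_1,\dots,a_m)$. By
(\ref{alpha}), the element $\alpha(z_{(y,0)})z_{(y,0)}\iv$ of $K$ is conjugate
to $r(x_{(y,1)},\dots,x_{(y,m)})$. A finitary permutation of the basis takes
the latter word to $r(w_1,\dots,w_m)$. Hence $V(\Phi)\le K$.

Thus $\Phi/K\cong F_\omega(\vv)$ has a presentable group of automorphisms
generated by computable automorphisms. The word problem of $F_\omega(\vv)$ is
solvable when the set of identities of $\vv$ is recursive. Both assertions of
the theorem now follow from Lemma \ref{rips}. $\Box$

\end{document}
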